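\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Calculable Dirac neutrino masses in an $SU(2)$ left-right symmetric model without new fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a left-right symmetric model with spontaneously broken parity, two scalar doublets and fourteen bidoublets, whose only fermions are the known ones and three right-handed neutrinos. All Yukawa couplings are of order one, and no small parameter is introduced for the neutrinos. Their Dirac masses are calculable: $m_\nu\sim m_\tau y_uy_b|V_{ub}|\approx0.2$~eV, up to ratios of heavy scalar masses. We prove that a comparable suppression holds at every order in perturbation theory. An explicit tree-level solution, at the global minimum of the potential, reproduces the fermion masses and mixing angles. The left-right scale lies far above collider energies.
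\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Oscillation experiments show that neutrinos are massive~\cite{nufit}, but it is not known whether they are Dirac or Majorana particles. If they are Dirac particles, their Yukawa couplings to the Higgs doublet of the Standard Model (SM) are about $3\times10^{-13}$. In the SM with right-handed neutrinos this number is unexplained. It is nevertheless stable under radiative corrections, because $\nu_R\to-\nu_R$ becomes a symmetry when it vanishes.

Left-right (LR) symmetric models~\cite{lr} require the right-handed neutrinos, and when $SU(2)_R$ is broken by a doublet the neutrinos are Dirac particles~\cite{senj}; see Ref.~\cite{tello} for a recent study. However, $\nu_R$ now shares a doublet with the charged lepton, and the protective symmetry is lost. Branco and Senjanovi\'c studied this problem long ago~\cite{branco}. Kuchimanchi~\cite{kuchi} showed that in the minimal model no symmetry removes the neutrino Yukawa coupling while keeping those of the top, bottom and tau. He found that one-loop running from the Planck scale generates a coupling of about $6\times10^{-5}$.

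The LR models with calculable Dirac masses that we know of contain additional fermions~\cite{chang,babuhe,borah,masarkar,babu,threeloop}. The most developed one~\cite{babuhe,babu} has no bidoublet. It obtains the neutrino masses at two loops, with three families of vectorlike quarks and charged leptons. Outside the LR framework, a selection rule relating Dirac masses to the charged lepton masses has been proposed recently, with the overall factor left as an input~\cite{spurious}.

Diaz, Pleitez and Pereyra Ravinez~\cite{dpp} kept the minimal fermion content and enlarged the number of bidoublets instead. With three of them, the neutrino Yukawa couplings can be of order one if some vacuum expectation values (VEVs) are thirteen orders of magnitude below the weak scale. That hierarchy is assumed, and their discrete symmetry does not protect it: the terms which induce the VEV of the charged leptons have the same charge as those which induce the VEVs of the neutrinos.

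Here we show that, with the same fermions and the same types of scalar multiplets, the hierarchy can be both derived and protected. In our model a neutrino mass requires several of the small parameters of the quark sector at once. As a result, at every order in perturbation theory, $m_\nu/m_\tau$ is suppressed by at least one of
\begin{equation}
\kappa_1=y_uy_b|V_{ub}|\approx1.3\times10^{-10},\qquad
\kappa_2=y_sy_b^2|V_{cb}|\approx5.5\times10^{-10},
\label{kappas}
\end{equation}
where $y_f$ are the SM Yukawa couplings at $10^8$~GeV. The observed ratio is $3\times10^{-11}$. In models where $t_R$ and $b_R$ form a doublet, as in Refs.~\cite{kuchi,dpp}, the corresponding quark factor is $y_ty_b\approx5\times10^{-3}$.

Several ingredients are taken from earlier work. Small VEVs induced by soft terms were used by Ma~\cite{ma} and in Ref.~\cite{dpp}. Assigning a scalar to each fermion, or to each fermion bilinear, is the idea of the private Higgs and scalar democracy models~\cite{private}. Selection rules for abelian family symmetries are standard~\cite{fn}, as is the collective breaking of a symmetry~\cite{acg}. Right-handed quark mixing matrices close to permutations were considered in Ref.~\cite{ls}. What is new, to our knowledge, is their use to obtain the Dirac mass scale from the quark masses, the all-orders result, and the bound in Eq.~(\ref{floor}).

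The paper is organized as follows. The fields and symmetries are given in Sec.~\ref{sec:model}, and the potential is minimized in Sec.~\ref{sec:potential}. The quark masses are obtained in Sec.~\ref{sec:quarks}. In Sec.~\ref{sec:currents} we consider the right-handed currents and show how far any family symmetry can protect the neutrino masses. The main result is derived in Sec.~\ref{sec:leptons}. Section~\ref{sec:pheno} contains some phenomenological remarks, and Sec.~\ref{sec:con} our conclusions.

\section{The model}
\label{sec:model}

The electroweak symmetry is $SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}\otimes\mathcal{P}$. The fermions are the quarks $Q_{Li}\sim(\mathbf{2},\mathbf{1},1/3)$, $Q_{Ri}\sim(\mathbf{1},\mathbf{2},1/3)$ and the leptons $L_i\sim(\mathbf{2},\mathbf{1},-1)$, $R_i\sim(\mathbf{1},\mathbf{2},-1)$, with $i=1,2,3$. The scalars are the doublets $\chi_L\sim(\mathbf{2},\mathbf{1},1)$, $\chi_R\sim(\mathbf{1},\mathbf{2},1)$ and the following bidoublets $(\mathbf{2},\mathbf{2}^*,0)$:
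\begin{equation}
\Phi^q_{ij},\;\; ij=11,22,12,21,13,31,23,32;\qquad
\Phi^l_{ij},\;\; ij=11,33,13,31,23,32.
\label{fields}
\end{equation}
We write $\Phi_a$ for any of them, $\bar a$ for the label with $i$ and $j$ interchanged, and $\tilde\Phi=\tau_2\Phi^*\tau_2$. Parity acts as
\begin{equation}
W_L\leftrightarrow W_R,\quad Q_{Li}\leftrightarrow Q_{Ri},\quad L_i\leftrightarrow R_i,\quad
\chi_L\leftrightarrow\chi_R,\quad \Phi_a\leftrightarrow\Phi^\dagger_{\bar a},
\end{equation}
and it is a symmetry of the whole Lagrangian.

The Yukawa interactions are
\begin{equation}
-\mathcal{L}_Y=\sum_{ij}h^q_{ij}\bar Q_{Li}\Phi^q_{ij}Q_{Rj}+\sum_{ij}h^l_{ij}\bar L_i\Phi^l_{ij}R_j+H.c.
\label{yukawa}
\end{equation}
Parity and a choice of phases allow us to take $h_a=h_{\bar a}>0$, and all these couplings are of order one. Let $\mathcal{F}=U(1)^{12}$ be the group which rephases the twelve fermion doublets independently. Each bidoublet transforms so that Eq.~(\ref{yukawa}) is invariant, and $\chi_{L,R}$ are neutral. We impose $\mathcal{F}$ on all terms of dimension four, so no other Yukawa coupling is allowed. It will be broken only by terms bilinear in the bidoublets.

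In particular, there are no terms $\chi_L^\dagger\Phi_a\chi_R$, and $\chi_L\to-\chi_L$ is an exact symmetry. Total lepton number acts on no scalar field, so neither the soft terms nor the VEVs can break it. Hence, as in Ref.~\cite{dpp}, neutrinos are Dirac particles to all orders.

\section{The scalar potential}
\label{sec:potential}

The potential is $V=V_0+V_{\rm soft}$, where $V_0$ is the most general renormalizable potential invariant under the gauge group, $\mathcal{P}$ and $\mathcal{F}$. The soft terms are
\begin{eqnarray}
-V_{\rm soft}&=&A_{23}\Tr(\Phi^{q\dagger}_{23}\Phi^q_{32})+U+U^{\mathcal P}+H.c.,\nonumber\\
U&=&A_{11}\Tr(\Phi^{q\dagger}_{11}\Phi^q_{32})+\sum_aB_a\Tr(\Phi_a^\dagger\tilde\Phi^q_{32})\nonumber\\
&&+\,C_{11}\Tr(\Phi^{q\dagger}_{12}\tilde\Phi^q_{31})+C_{21}\Tr(\Phi^{q\dagger}_{22}\tilde\Phi^q_{31}).
\label{soft}
\end{eqnarray}
Here $U^{\mathcal P}$ is obtained from $U$ by replacing each $\Phi_a$ by $\Phi_{\bar a}$ and conjugating the coefficients, which makes $V_{\rm soft}$ invariant under parity. The nonzero $B_a$ are
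\begin{equation}
B^q_{11},\;B^q_{12},\;B^q_{21},\;B^q_{22},\;B^q_{31};\qquad
B^l_{11},\;B^l_{13},\;B^l_{23},\;B^l_{32},\;B^l_{33}.
\label{blist}
\end{equation}

This set of terms is closed under renormalization. In a mass-independent scheme, the counterterms of dimension two are linear in the parameters of dimension two and carry the same $\mathcal{F}$ charges~\cite{symanzik}. So it is enough to find all the bilinears with the charges present in Eq.~(\ref{soft}). For $i\neq k$ and $j\neq l$, the charge of $\Tr(\Phi^{q\dagger}_{ij}\Phi^q_{kl})$ determines both fields. The same is true of a bilinear with one lepton and one quark bidoublet. The charge of $\Tr(\Phi^{q\dagger}_{ij}\tilde\Phi^q_{kl})$ is shared only by $\Tr(\Phi^{q\dagger}_{il}\tilde\Phi^q_{kj})$. For the list (\ref{blist}) this gives a new operator in two cases, $B^q_{11}$ and $B^q_{21}$, and these operators are the $C$ terms. We take $|C_{ij}|\lesssim|B^q_{ij}|$.

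Notice that $\Tr(\Phi^{q\dagger}_{32}\tilde\Phi^q_{32})$ and $\Tr(\Phi^{l\dagger}_{ij}\Phi^q_{32})$, which would give the neutrinos arbitrary masses, are not needed as counterterms.

The VEVs are $\sqrt2\langle\Phi_a\rangle=\mathrm{Diag}(k_a,k'_a)$, $\sqrt2\langle\chi^0_R\rangle=v_R$ and $\langle\chi_L\rangle=0$. Each bidoublet contains two $SU(2)_L$ doublets of equal hypercharge, $\phi_a$ and $\phi'_a$, which are the first columns of $\Phi_a$ and $\tilde\Phi_a$. Since $v_R$ does not break $\mathcal{F}$, the potential $V_0$ gives these 28 doublets diagonal squared masses $M_a^2$ and $M_a'^2$. These are independent parameters, because the couplings of $\Phi_a$ and $\Phi_{\bar a}$ to $\chi_R$ are not related by parity. We take all of them positive and of order $M^2\sim v_R^2$, except that of $\phi^q_{32}$. This doublet is the main component of the SM Higgs doublet. The soft terms are at most of order $\epsilon M^2$, with $\epsilon\approx10^{-2}$.

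We choose $k\equiv k^q_{32}$ real, so that $k\approx v=246$~GeV, and define
\begin{equation}
k^q_{23}=\rho k,\qquad k'^{q}_{32}=\zeta_1^*k,\qquad k'^{q}_{23}=\zeta_2^*k.
\end{equation}
To write the constraint equations we neglect terms of relative order $v^2/M^2$ and put $C_{11}=C_{21}=0$ at the scale $M$. The $C$ terms are included in Sec.~\ref{subsec:all}. For every bidoublet other than $\Phi^q_{23}$ and $\Phi^q_{32}$ we obtain
\begin{eqnarray}
M_a^2k_a&=&k\left[B_a\zeta_1+B^*_{\bar a}\zeta_2+\delta_a(A_{11}+A^*_{11}\rho)\right],\nonumber\\
M_a'^2k'_a&=&k\left[B_a+B^*_{\bar a}\rho^*+\delta_a(A_{11}\zeta_1^*+A_{11}^*\zeta_2^*)\right],
\label{con1}
\end{eqnarray}
where $\delta_a=1$ for $\Phi^q_{11}$ and $\delta_a=0$ otherwise. In the remaining equations all explicit labels refer to the quark sector:
\begin{eqnarray}
\left[M_{32}^2+\mathcal{O}(v^2)\right]k&=&A^*_{23}k_{23}+A^*_{11}k_{11}+\sum_aB_ak_a'^*,\label{con2}\\
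M_{23}^2k_{23}&=&A_{23}k+A_{11}k_{11}+\sum_aB_a^*k_{\bar a}'^*,\label{con3}\\
M_{32}'^2k'_{32}&=&A^*_{23}k'_{23}+A^*_{11}k'_{11}+\sum_aB_ak_a^*,\label{con4}\\
M_{23}'^2k'_{23}&=&A_{23}k'_{32}+A_{11}k'_{11}+\sum_aB_a^*k_{\bar a}^*.\label{con5}
\end{eqnarray}
Equation~(\ref{con2}) fixes $M_{32}^2$. It is the usual adjustment of the weak scale, and it is the only fine-tuning we shall make.

Let us show that a solution of these equations can be the global minimum of the tree-level potential. Define $X_{L,R}=\chi^\dagger_{L,R}\chi_{L,R}$, $\tilde\chi=i\tau_2\chi^*$ and $S=\sum_a\Tr(\Phi_a^\dagger\Phi_a)$, and consider
\begin{eqnarray}
V_0&=&\lambda_1(X_L+X_R-X_0)^2+\lambda_2X_LX_R+\lambda S^2+\sum_a\mu_a^2\Tr(\Phi_a^\dagger\Phi_a)\nonumber\\
&&+\sum_a\left[\alpha_a\left(|\Phi_a\tilde\chi_R|^2+|\Phi^\dagger_{\bar a}\tilde\chi_L|^2\right)
+\beta_a\left(|\Phi_a\chi_R|^2+|\Phi^\dagger_{\bar a}\chi_L|^2\right)\right].
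\label{example}
\end{eqnarray}
We take $\alpha^q_{32}=0$ and all the other quartic couplings positive. The parameter $\mu^2_a=\mu^2_{\bar a}$ of $\Phi^q_{23,32}$ is fixed by Eq.~(\ref{con2}) to be $\mathcal{O}(\epsilon^2X_0)$, and the other $\mu_a^2$ are nonnegative. Then $M_a^2=\mu_a^2+\alpha_aX_R$ and $M_a'^2=\mu_a^2+\beta_aX_R$, so the 27 heavy masses can be chosen freely.

The part $V_2$ of $V$ which is quadratic in the bidoublets satisfies $V_2\geq-m_0^2S$, with $m_0^2=\mathcal{O}(\epsilon X_0)$. Hence a global minimum exists. At this minimum, stationarity under a common rescaling of the bidoublets gives $V_2=-2\lambda S^2$, so $S\leq m_0^2/2\lambda$. The condition $V\leq0$ then gives
\begin{equation}
\lambda_1(X_L+X_R-X_0)^2+\lambda_2X_LX_R\leq\lambda S^2=\mathcal{O}(\epsilon^2X_0^2).
\end{equation}
By parity we may assume $X_R\geq X_L$, and then $X_R=X_0[1+\mathcal{O}(\epsilon)]$. Suppose that $X_L>0$. Setting $\chi_L=0$ and rescaling $\chi_R$ at fixed $X_L+X_R$ changes $V$ by at most $X_L[-\lambda_2X_R+S\max_a(\alpha_a,\beta_a)]$. This is negative for small $\epsilon$, so $\chi_L=0$ at the minimum.

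Now $V_2$ is a Hermitian form in the 28 doublets. Its lowest eigenvalue $m^2(X_R)$ is separated from the others by a gap of order $M^2$. At fixed $S$ it is minimized only when all the doublets are multiples of a single one, with coefficients given by the corresponding eigenvector. Electric charge is therefore conserved, and
\begin{equation}
V=\lambda_1(X_R-X_0)^2+\lambda S^2+m^2(X_R)S.
\end{equation}
Since $\alpha^q_{32}=0$, the first two derivatives of $m^2(X_R)$ are $\mathcal{O}(\epsilon^2)$ in units of $X_0$. For small $\epsilon$ this function is thus strictly convex in the region $S,|X_R-X_0|=\mathcal{O}(\epsilon X_0)$, and a stationary point in that region is the global minimum. With $X_0$ chosen to give $X_R=v_R^2/2$, the solution of Eqs.~(\ref{con1})--(\ref{con5}) is such a point. The physical scalars are the SM Higgs boson, the radial mode of $\chi_R$, the 27 heavy doublets and the inert doublet $\chi_L$. None of them is massless.

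\section{Yukawa interactions and quark masses}
\label{sec:quarks}

In this section we omit the superscript $q$. For numerical values we use $M=10^8$~GeV, where the running masses $m_f=y_fv/\sqrt2$ are~\cite{huang}
\begin{eqnarray}
&&m_u=0.69\;\textrm{MeV},\quad m_c=0.350\;\textrm{GeV},\quad m_t=102.5\;\textrm{GeV},\nonumber\\
&&m_d=1.52\;\textrm{MeV},\quad m_s=30.3\;\textrm{MeV},\quad m_b=1.502\;\textrm{GeV}.
\label{inputs}
\end{eqnarray}
For the CKM matrix $V$ we take $|V_{us}|=0.225$, $|V_{cb}|=0.042$, $|V_{ub}|=0.0037$, $|V_{ts}|=0.041$ and $|V_{td}|=0.0086$. We neglect the running of the mixing angles and of the lepton masses, which is below 10\%.

The mass matrices are $M^u_{ij}=h_{ij}k_{ij}/\sqrt2$ and $M^d_{ij}=h_{ij}k'_{ij}/\sqrt2$. Let $T$ be the upper triangular matrix in the Cholesky decomposition
\begin{equation}
TT^\dagger=V\,\mathrm{Diag}(m_d^2,m_s^2,m_b^2)\,V^\dagger .
\end{equation}
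By rephasing its rows and columns we make all its nonzero entries positive except $T_{12}$. The matrices
\begin{equation}
M^u=\left(\begin{array}{ccc}m_u&0&0\\0&0&m_c\\0&m_t&0\end{array}\right),\qquad
M^d=\left(\begin{array}{ccc}T_{13}&T_{12}&T_{11}\\T_{23}&T_{22}&0\\T_{33}&0&0\end{array}\right)
\label{quarkmatrices}
\end{equation}
give exactly the quark masses and the CKM matrix, including its phase, because $M^uM^{u\dagger}=\mathrm{Diag}(m_u^2,m_c^2,m_t^2)$ and $M^dM^{d\dagger}=TT^\dagger$. To a good approximation,
\begin{eqnarray}
&&T_{33}=m_b,\qquad T_{23}=m_b|V_{cb}|,\qquad T_{13}=m_b|V_{ub}|,\nonumber\\
&&T_{22}=m_s|V_{ud}|,\qquad |T_{12}|=m_s|V_{us}|,\qquad T_{11}=m_d/|V_{ud}|.
\end{eqnarray}

These matrices follow from the constraint equations, up to terms proportional to $\zeta_{1,2}$. The top mass requires $h_{32}\approx0.59$. Since $h_{23}=h_{32}$, the charm mass requires $\rho=m_c/m_t=3.4\times10^{-3}$, which fixes $A_{23}$ through Eq.~(\ref{con3}). The up mass fixes $A_{11}>0$. The map $B_a\mapsto B_a+\rho B^*_{\bar a}$ in Eq.~(\ref{con1}) is invertible, so the entries $11$, $12$, $21$, $22$ and $31$ of $M^d$ fix the five $B^q$, with $B_{11}>0$. The last entry is generated by the parity image of $B_{31}$, and gives
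\begin{equation}
m_d\approx|V_{ud}|\,\frac{m_cm_b}{m_t}\,\frac{M_{31}'^2}{M_{13}'^2}.
\end{equation}
This agrees with Eq.~(\ref{inputs}) for $M_{13}'^2=3.3\,M_{31}'^2$.

No soft parameter of the quark sector is left free, and Eqs.~(\ref{con4}) and (\ref{con5}) now determine $\zeta_{1,2}$. By Eq.~(\ref{con1}), all terms in their sums other than $B_{11}k_{11}$ are of order $\epsilon^2M^2k\,\zeta_{1,2}$. The terms with $A_{23}$ are of order $\rho M^2k\,\zeta_{1,2}$. Both right-hand sides therefore reduce to $A_{11}k'_{11}+B_{11}k_{11}$. Using $A_{11}\approx M_{11}^2k_{11}/k$ and $B_{11}\approx M_{11}'^2k'_{11}/k$, we obtain
\begin{equation}
\zeta_1=\frac{y_uy_b|V_{ub}|}{h_{11}^2}\,\frac{M_{11}^2+M_{11}'^2}{M_{32}'^2},\qquad
\zeta_2=\frac{y_uy_b|V_{ub}|}{h_{11}^2}\,\frac{M_{11}^2+M_{11}'^2}{M_{23}'^2},
\label{zeta}
\end{equation}
with relative corrections of order $\epsilon$. Thus $\zeta_{1,2}\sim\kappa_1$, and the terms omitted in Eq.~(\ref{quarkmatrices}) are negligible.

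\section{Fermion-vector boson interactions}
\label{sec:currents}

\subsection{Charged currents}

From Eq.~(\ref{quarkmatrices}), the right-handed quark doublets are
\begin{equation}
(u,\,b)_R,\qquad (t,\,s)_R,\qquad (c,\,d)_R.
\label{pairs}
\end{equation}
The largest correction is a mixing between $d_R$ and $s_R$ with angle $|V_{us}|m_d/m_s\approx0.011$. Hence the right-handed mixing matrix $V^R$ is close to a cyclic permutation. This is compatible with parity because the parity partner of the light doublet belongs to $\Phi^q_{23}$ and becomes heavy through $v_R$. The $W_L$--$W_R$ mixing angle, $2|\sum_ak_a^*k'_a|/v_R^2$, is of order $\kappa_1v^2/v_R^2$ at tree level.

\subsection{Arbitrary right-handed mixing}

One may ask whether another $V^R$ would allow a symmetry to forbid the neutrino masses altogether. Consider any LR model with the present fermions and a single light Higgs doublet $\phi$. Write its Yukawa matrices $Y^{u,d,\nu,l}$ in a basis of $SU(2)_R$ doublets, and define
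\begin{equation}
I_{mn}=\Tr\left[(Y^uY^{u\dagger})^m\,Y^uY^{d\dagger}\,(Y^dY^{d\dagger})^n\right]
=\sum_{i,j}y_i^{2m+1}y_j^{2n+1}V^R_{ij}V^*_{ij},
\end{equation}
where $i=u,c,t$ and $j=d,s,b$. These quantities are invariant under family rotations of the fermion doublets. Under $\phi\to e^{i\omega}\phi$, the matrices $Y^{u,\nu}$ acquire the phase $e^{-i\omega}$ and $Y^{d,l}$ the phase $e^{i\omega}$. Hence $I_{mn}Y^l$ transforms exactly as $Y^\nu$, and no symmetry made of these transformations, exact or approximate, forbids a contribution of this form to $Y^\nu$. For $|V^R|\approx|V|$ we have $|I_{00}|\approx y_ty_b$, which is the case of Ref.~\cite{kuchi}.

We now show that, with the values in Sec.~\ref{sec:quarks}, every unitary $V^R$ satisfies
\begin{equation}
\max_{m,n\in\{0,1\}}|I_{mn}|>\frac{1}{10}\,y_cy_sy_b^2\approx2.6\times10^{-12}.
\label{floor}
\end{equation}
Let $z_{ij}=y_iy_jV^R_{ij}V^*_{ij}/(y_cy_s)$. Then $|z_{ij}|=a_{ij}|V^R_{ij}|$, with
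\begin{equation}
a\approx\left(\begin{array}{ccc}1.0\times10^{-4}&\;4.4\times10^{-4}\;&3.6\times10^{-4}\\
0.011&0.97&2.1\\0.13&12&1.4\times10^4\end{array}\right).
\end{equation}
Define $Z_i^{(n)}=\sum_j(y_j/y_b)^{2n}z_{ij}$. If Eq.~(\ref{floor}) were false, we would have
\begin{equation}
\Big|\sum_iy_i^{2m}Z_i^{(n)}\Big|\leq0.1\,y_b^{2-2n},\qquad m,n=0,1.
\end{equation}
We know that $|Z_u^{(n)}|<10^{-3}$ and $y_t^2=0.35$. Solving the two relations with $m=0,1$ for $Z_c^{(n)}$ and $Z_t^{(n)}$ gives $|Z^{(1)}_{c,t}|<0.4$ and $|Z^{(0)}_{c,t}|<0.002$. Since $(y_s/y_b)^2=4.1\times10^{-4}$, the first bound implies $|z_{cb}|,|z_{tb}|<0.41$. The second then implies $|z_{cs}|<0.43$ and $|z_{ts}|<0.55$. Therefore
\begin{equation}
|V^R_{cb}|<0.2,\quad|V^R_{cs}|<0.45,\quad|V^R_{tb}|<10^{-4},\quad|V^R_{ts}|<0.05.
\end{equation}
The normalization of the rows gives $|V^R_{cd}|^2>0.75$ and $|V^R_{td}|^2>0.99$. This contradicts the normalization of the first column, and proves Eq.~(\ref{floor}).

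Thus no symmetry of this kind gives exact protection. The factors $\kappa_{1,2}$ of our model are about two orders of magnitude above the bound (\ref{floor}), and seven below $y_ty_b$. The bound concerns what the symmetries allow; it does not fix the coefficient of $I_{mn}Y^l$ in a given model.

\section{Lepton masses and mixing}
\label{sec:leptons}

\subsection{Tree level}

Define $E_{ij}=h^l_{ij}B^l_{ij}k/(\sqrt2M^2)$. From Eqs.~(\ref{yukawa}) and (\ref{con1}),
\begin{equation}
M^l_{ij}=\frac{M^2}{M_{ij}'^2}\left(E_{ij}+\rho E^*_{ji}\right),\qquad
M^\nu_{ij}=\frac{M^2}{M_{ij}^2}\left(\zeta_1E_{ij}+\zeta_2E^*_{ji}\right),
\label{leptonmatrices}
\end{equation}
where the heavy masses are those of $\Phi^l_{ij}$. The entries $12$, $21$ and $22$ vanish. The charged lepton masses are obtained with $E_{i3}\sim m_\tau$, $E_{32}\sim m_\mu$ and $E_{11}\sim m_e$. The same parameters appear in $M^\nu$, multiplied by the factors computed in Eq.~(\ref{zeta}). Hence, up to ratios of heavy masses and Yukawa couplings of order one,
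\begin{equation}
m_\nu\sim m_\tau\,y_uy_b|V_{ub}|\approx0.2\;\textrm{eV}.
\label{scale}
\end{equation}

\subsection{All orders}
\label{subsec:all}

We return to the general potential $V_0$, with all the terms of Eq.~(\ref{soft}). Below $M$ the theory is the SM with three right-handed neutrinos. Its Yukawa matrices are obtained by integrating out the heavy fields and keeping $\phi=\phi^q_{32}$. The heavy masses do not vanish with the soft terms, so at each loop order these matrices are power series in the soft parameters divided by $M^2$. Since the Lagrangian is closed under renormalization, the coefficients are finite functions of the dimensionless couplings and of the heavy mass ratios.

The Lagrangian becomes invariant under $\mathcal{F}$ if each soft coefficient, in $U$ and separately in $U^{\mathcal P}$, is given the charge which compensates that of its operator. The VEV $v_R$ respects this invariance. It is enough to use the subgroup
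\begin{equation}
Q_{Li}\to e^{i\theta_i}Q_{Li},\quad Q_{Ri}\to e^{-i\theta_i}Q_{Ri},\quad L_i\to e^{i\theta_0}L_i,
\end{equation}
under which $\Phi^q_{ij}$ has the phase $\theta_i+\theta_j$ and $\Phi^l_{ij}$ has the phase $\theta_0$. A coefficient in $U$ and its image in $U^{\mathcal P}$ then have the same phase, and the soft parameters fall into the classes of Table~\ref{tab}.

\begin{table}[ht]
\caption{Classes of soft parameters. The last column gives the order of magnitude $\epsilon_x$ of the largest coefficient of the class, in units of $M^2$, as fixed by the charged fermions.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Class $x$&Coefficients&Phase&$\epsilon_x$\\ \hline
$c$&$A_{23}$&$0$&$m_c/m_t$\\
$u$&$A_{11}$&$2\theta_1-\theta_2-\theta_3$&$y_u$\\
$ub$&$B^q_{11},\,C_{11}$&$2\theta_1+\theta_2+\theta_3$&$y_b|V_{ub}|$\\
$cb$&$B^q_{21},\,B^q_{12},\,C_{21}$&$\theta_1+2\theta_2+\theta_3$&$y_b|V_{cb}|$\\
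$s$&$B^q_{22}$&$3\theta_2+\theta_3$&$y_s$\\
$b$&$B^q_{31}$&$\theta_1+\theta_2+2\theta_3$&$y_b$\\
$l$&$B^l_{ij}$&$\theta_0+\theta_2+\theta_3$&$y_\tau$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The coefficient $Y^\nu$ of $\bar L\phi\,\nu_R$ must have the phase $\theta_0-\theta_2-\theta_3$. Consider any monomial in its expansion. Let the integer $n_x$ be the number of factors of class $x$ minus the number of conjugate factors. Comparing the coefficients of $\theta_0$ gives $n_l=1$. Those of $\theta_1$, $\theta_2$ and $\theta_3$ then give
\begin{eqnarray}
2n_u+2n_{ub}+n_{cb}+n_b&=&0,\nonumber\\
-n_u+n_{ub}+2n_{cb}+3n_s+n_b&=&-2,\nonumber\\
-n_u+n_{ub}+n_{cb}+n_s+2n_b&=&-2,
\end{eqnarray}
whose general solution is
\begin{equation}
n_b=n_{cb}+2n_s,\qquad n_u=1+n_b,\qquad n_{ub}=-1-2n_{cb}-3n_s.
\label{solution}
\end{equation}
A monomial contains at least $|n_x|$ factors of class $x$ or of its conjugate. There are three cases.

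\noindent
(i) If $n_u\neq0$ and $n_{ub}\neq0$, it contains $\epsilon_u\epsilon_{ub}$.

\noindent
(ii) If $n_u=0$, then $n_b=-1$, $n_{cb}=-1-2n_s\neq0$ and $n_{ub}=1+n_s$. At least one of $n_s$ and $n_{ub}$ is nonzero, so it contains $\epsilon_b\epsilon_{cb}\epsilon_s$ or $\epsilon_b\epsilon_{cb}\epsilon_{ub}$.

\noindent
(iii) If $n_{ub}=0$, then $2n_{cb}+3n_s=-1$, so $n_{cb}$ and $n_s$ are both nonzero. Since $n_u-n_b=1$, it contains $\epsilon_{cb}\epsilon_s\epsilon_b$ or $\epsilon_{cb}\epsilon_s\epsilon_u$.

Since $\epsilon_{ub}<\epsilon_s$ and $\epsilon_u<\epsilon_b$, we have proved the following. \emph{At every order in perturbation theory, and for the most general $V_0$ with the spectrum of Sec.~\ref{sec:potential}, each term of $Y^\nu$ is suppressed at least by}
\begin{equation}
\epsilon_l\,\epsilon_u\epsilon_{ub}\sim y_\tau\kappa_1\qquad\textrm{or}\qquad
\epsilon_l\,\epsilon_b\epsilon_{cb}\epsilon_s\sim y_\tau\kappa_2.
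\label{main}
\end{equation}

The argument does not depend on the value of $M$. Below this scale $Y^\nu$ is renormalized multiplicatively, and operators of higher dimension are suppressed by powers of $v^2/M^2$. The first structure in Eq.~(\ref{main}) is the one found in Eq.~(\ref{zeta}). The second appears at tree level through $C_{21}B^{q*}_{22}B^{q*}_{31}$ if $C_{21}$ is kept, and it is also allowed in loops. As $\kappa_2\approx4\kappa_1$, it gives a comparable mass scale. In particular, no term proportional to $y_\tau y_ty_b$ alone can arise at any order.

\subsection{A numerical example}

We take all Yukawa couplings equal to one, except $h^q_{23}=h^q_{32}=0.59$. All heavy doublets have mass $M$, with the following exceptions, in units of $M^2$:
\begin{eqnarray}
\Phi^q:&&M_{11}^2=M_{11}'^2=0.25,\quad M_{13}'^2=3.3,\quad M_{23}'^2=M_{32}'^2=3.17;\nonumber\\
\Phi^l:&&M_{13}^2=3.80,\quad M_{23}^2=1.22,\quad M_{33}^2=0.858,\quad M_{31}^2=M_{32}^2=1.154.
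\label{benchmark}
\end{eqnarray}
Thus every heavy doublet lies within a factor of two of $M$. Equation~(\ref{zeta}) gives $\zeta_1=\zeta_2=2.0\times10^{-11}$. We choose, in MeV,
\begin{equation}
E_{11}=1.096,\quad E_{32}=118.2,\quad E_{13}=1377,\quad E_{23}=723,\quad E_{33}=854.
\end{equation}
The tree-level matrices (\ref{leptonmatrices}) become
\begin{equation}
M^l=\left(\begin{array}{ccc}1.100&0&1377\\0&0&723.4\\4.7&120.7&856.9\end{array}\right)\textrm{MeV},\quad
M^\nu=\left(\begin{array}{ccc}0.044&0&7.25\\0&0&13.79\\23.86&14.58&39.81\end{array}\right)\textrm{meV}.
\end{equation}
Every entry is a sum of positive terms, so no cancellation is involved.

Both matrices can be diagonalized by hand if we first neglect the $11$ entries, which affect the angles by about $0.2^\circ$ or less. Write the third column as $(x\cos\gamma,\,x\sin\gamma,\,x_3)^T$, and let $w^2$ be the sum of the squares of the entries $31$ and $32$. The lightest left-handed state is $(\sin\gamma,-\cos\gamma,0)$ and the heaviest is $(\cos\psi\cos\gamma,\cos\psi\sin\gamma,\sin\psi)$, with
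\begin{equation}
\tan2\psi=\frac{2xx_3}{x^2-x_3^2-w^2},\qquad m_2^2+m_3^2=x^2+x_3^2+w^2,\qquad m_2m_3=xw.
\end{equation}
The lightest mass follows from the determinant, whose modulus is the product of the entries $11$, $23$ and $32$. We find
\begin{eqnarray}
&&(m_e,m_\mu,m_\tau)=(0.511,\,105.7,\,1777)\;\textrm{MeV},\quad\gamma_l=27.72^\circ,\quad\psi_l=28.96^\circ,\nonumber\\
&&(m_1,m_2,m_3)=(0.02,\,8.65,\,50.3)\;\textrm{meV},\quad\gamma_\nu=62.28^\circ,\quad\psi_\nu=74.86^\circ.
\end{eqnarray}
With $\Delta=\gamma_\nu-\gamma_l$, the elements of the lepton mixing matrix are
\begin{eqnarray}
&&|U_{e2}|=\sin\psi_\nu\sin\Delta=0.548,\qquad|U_{e3}|=\cos\psi_\nu\sin\Delta=0.148,\nonumber\\
&&|U_{\tau1}|=\cos\psi_l\sin\Delta=0.496,\nonumber\\
&&|U_{\tau3}|=\cos\psi_l\cos\psi_\nu\cos\Delta+\sin\psi_l\sin\psi_\nu=0.656.
\end{eqnarray}
Hence
\begin{eqnarray}
&&\sin^2\theta_{12}=0.307,\quad\sin^2\theta_{13}=0.022,\quad\sin^2\theta_{23}=0.56,\quad\delta=180^\circ,\nonumber\\
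&&\Delta m^2_{21}=7.5\times10^{-5}\;\textrm{eV}^2,\qquad\Delta m^2_{31}=2.53\times10^{-3}\;\textrm{eV}^2,
\end{eqnarray}
in agreement with the global fit for normal ordering~\cite{nufit}. We took the $E_{ij}$ real only for simplicity. The angles and the precise splittings are fitted through the mass ratios in Eq.~(\ref{benchmark}). What the model explains is the order of magnitude of the masses.

\section{Some phenomenological consequences}
\label{sec:pheno}

\begin{itemize}
\item[(i)] There is no neutrinoless double beta decay, and one neutrino is almost massless. Indeed, the only soft terms with the lepton charges of the upper left $2\times2$ block of $Y^\nu$ are $B^l_{11}$ and its image. Since $n_l=1$, any other contribution to that block needs at least three leptonic factors. A $3\times3$ matrix with a vanishing $2\times2$ block is singular. Therefore $m_1/m_3$ is of order $m_e/m_\tau$ or $y_\tau^2$ to all orders, and for normal ordering $\sum m_\nu\approx0.059$~eV.

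\item[(ii)] The heavy neutral scalars mediate flavor-changing processes. They generate $(\bar s_Rd_L)(\bar s_Ld_R)$ with a coefficient of order $|V_{us}|^2(m_d/m_s)/M^2$, that is, a few times $10^{-3}/M^2$. For a generic phase this must be below $(3.2\times10^5\,\textrm{TeV})^{-2}$~\cite{inp}. We estimate that $M$ must exceed a few times $10^7$~GeV, which is why we used $10^8$~GeV. Hence $W_R$ cannot be produced at colliders.

\item[(iii)] The lightest component of $\chi_L$ is stable and too heavy to be a thermal relic, so the reheating temperature must be well below its mass. If the right-handed neutrinos were nevertheless in equilibrium, they give $\Delta N_{\rm eff}\approx0.14$, as in Ref.~\cite{babu}. For a sufficiently low reheating temperature their contribution is negligible.
\end{itemize}

\section{Conclusions}
\label{sec:con}

We have shown that light Dirac neutrinos can be obtained in a parity symmetric LR model without new fermions, small Yukawa couplings, or a small parameter of their own. The VEVs which give them mass, an input in Ref.~\cite{dpp}, are here induced by the terms responsible for the charged fermion masses. Their size follows from Eq.~(\ref{zeta}), and Eq.~(\ref{main}) shows that the suppression survives at every order. The mechanism relies on the pairing (\ref{pairs}) of the right-handed quarks. By Eq.~(\ref{floor}), no other pairing would allow a family symmetry to forbid the neutrino masses completely.

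The price is a large scalar sector and a high LR scale. We do not claim that fourteen bidoublets is the minimum. The pattern of soft terms is stable under renormalization, but we have not derived it from a deeper theory, and we have not computed the loop corrections to the numerical example. The model does not address the electroweak hierarchy or the strong $C\!P$ problem, and lepton number must also be respected by any physics at higher energies. Under these conditions, the gap of more than ten orders of magnitude between the neutrinos and the tau lepton follows from the observed quark masses and mixing.

\end{document}
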